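\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathsf{e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Delaunay ends and aperiodic ends]{Delaunay ends and aperiodic ends for the Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the analogue of the Korevaar--Kusner--Solomon theorem for the Cahn--Hilliard equation $\Delta u+u-u^3=\ell$ in $\R^3$, with $\ell\neq0$ small. We prove that it holds down to the scale of the transition layer: a cylindrically bounded solution whose necks are wider than an absolute constant is axially symmetric and periodic. Away from the flux of the straight cylinder, such a solution is determined by its flux, and every end of this kind converges exponentially to a periodic solution. We also prove that the theorem fails below this scale. For every small $\ell$ there is a continuum of aperiodic cylindrically bounded solutions with the same flux. They are chains of droplets, separated by gaps of two different widths in an arbitrary order.
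\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the classification of solutions to the Cahn--Hilliard equation
\begin{equation}\label{CH}
\Delta u+u-u^3=\ell\qquad\text{in }\R^3.
\end{equation}
It describes the equilibria of a mixture of two phases, that is, the critical points of $\int\frac12|\nabla u|^2+\frac14(1-u^2)^2$ with prescribed mass. When the multiplier $\ell$ is small, the work of Modica \cite{M} suggests that the phases are separated by a surface of constant mean curvature.

We may assume $\ell<0$. Let $u_1<u_2<u_3$ be the constant solutions. The function $v(x)=\big(u(\sqrt2x/(u_3-u_1))-u_1\big)/(u_3-u_1)$ solves
\begin{equation}\label{eq}
\Delta v=g(v):=v(1-v)(1-2\eps-2v),\qquad \eps=\frac{-3u_2}{2(u_3-u_1)}\sim\frac34|\ell| .
\end{equation}
We work with this form, and \emph{solution} always means a solution with $0<v<1$. This is automatic for nonconstant entire solutions \cite{R}. The \emph{interface} is the set $\{v=1/2\}$. The transition across it has width of order one, and its expected mean curvature is $2\eps$, that of a sphere of radius $R:=1/\eps$.

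Write $x=(x',z)\in\R^2\times\R$ and $r=|x'|$. The Delaunay unduloids with this mean curvature are the periodic surfaces $r=\rho(z)$ with first integral
\[
\frac{\rho}{\sqrt{1+\rho'^2}}-\eps\rho^2=\frac{\tau^2}{4\eps},\qquad \tau\in(0,1].
\]
The value $\tau=1$ gives the cylinder, and $\tau\to0$ gives a chain of tangent spheres. The theory of embedded constant mean curvature surfaces rests on the following result.

\begin{theorem}[\cite{KKS}]\label{th_KKS}
A connected properly embedded surface of nonzero constant mean curvature which lies in a solid cylinder is a sphere or an unduloid. Every properly embedded annular end of nonzero constant mean curvature converges exponentially to an unduloid.
\end{theorem}

For \eqref{CH}, the known results mostly go from surfaces to solutions. Hern\'andez and Kowalczyk constructed periodic solutions near each unduloid with $\tau\in(0,1)$ and studied their Jacobi fields \cite{HK1,HK2}. Kowalczyk and Rizzi \cite{KR} constructed solutions near nondegenerate surfaces with several Delaunay ends. In the other direction, Rizzi \cite{R} proved that solutions which are assumed to be periodic and decay away from a line are axially symmetric, and he raised the question of their uniqueness. We ask whether Theorem \ref{th_KKS} itself is true for \eqref{CH}.

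Call a solution \emph{cylindrically bounded} if $v\to0$ as $r\to\infty$, uniformly in $z$. Let $G(v)=\int_0^vg$. The \emph{flux} of such an entire solution,
\begin{equation}\label{flux}
\Phi:=\frac3\pi\int_{\R^2}\Big(\frac12|\nabla_{x'}v|^2-\frac12v_z^2+G(v)\Big)dx',
\end{equation}
does not depend on $z$ (see \cite{G}). It plays the role of $\tau^2/4\eps$.

\begin{theorem}\label{th_per}
There are constants $\eps_0,r_0,C>0$ with the following property. Let $\eps<\eps_0$, and let $v$ be a cylindrically bounded entire solution to \eqref{eq} such that
\begin{equation}\label{H}\tag{H}
v\ge1/2\quad\text{for }r\le r_0 .
\end{equation}
Then, after a translation, $v$ is axially symmetric, decreasing in $r$, and even and periodic in $z$. Its interface $r=\rho(z)$ satisfies
\[
\Big|\frac{\rho}{\sqrt{1+\rho'^2}}-\eps\rho^2-\Phi\Big|\le C .
\]
Given $\delta>0$, one can choose $\eps_0$ and $r_0$ so that two such solutions with the same flux $\Phi\le(1-\delta)/4\eps$ differ by a translation.
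\end{theorem}

The solutions of \cite{HK1} have necks of radius comparable to $1/\eps$, whereas $r_0$ is independent of $\eps$. So the theorem also covers the degeneration to a chain of spheres, down to $\tau^2$ of order $\eps$. The next result is a converse to the construction in \cite{KR}: the Delaunay behaviour of the ends is forced by the equation.

\begin{theorem}\label{th_end}
Given $\delta>0$, there are $\eps_0,r_0>0$ with the following property. Let $\eps<\eps_0$ and $\beta,z_0>0$. Let $v$ be a cylindrically bounded solution in the truncated cone $\{z>z_0,\ r<\beta z\}$ which satisfies \eqref{H} there. Then the integral \eqref{flux}, taken over $r<\beta z/2$, has a limit $\Phi$ as $z\to\infty$. If $\Phi\le(1-\delta)/4\eps$, there are a periodic entire solution $V$ and constants $C,c>0$ such that $|v-V|\le Ce^{-cz}$ for $r<\beta z/2$.
\end{theorem}

Theorem \ref{th_KKS} suggests that \eqref{H} only serves to exclude the radial solution. Our last result shows that this is false.

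\begin{theorem}\label{th_chaos}
For every $d>0$ there is $\eps_0>0$ such that, for every $\eps<\eps_0$ and every sequence $(s_j)\in\{-1,1\}^{\Z}$, equation \eqref{eq} has a cylindrically bounded entire solution with the following properties.
\begin{enumerate}
\item It is axially symmetric and decreasing in $r$, and its flux is
\[
\Phi_*:=2-2\cosh(d)\,\sqrt{\eps/3}\,|\log\eps| .
\]
\item Its interface is a chain of disjoint closed surfaces $\Gamma_j$, $j\in\Z$. Each of them is a radial graph of height $O(|\log\eps|)$ over a sphere of radius $R$ centred on the axis.
\item The gap between $\Gamma_j$ and $\Gamma_{j+1}$ along the axis has length $\frac12\log(3/\eps)+s_jd+o(1)$ as $\eps\to0$, uniformly in $j$ and in the sequence.
\end{enumerate}
\end{theorem}

A single level of the flux therefore contains a continuum of noncongruent solutions. If $(s_j)_{j\ge0}$ is not eventually periodic, the solution is not asymptotic to any periodic function as $z\to\infty$. Thus periodicity, uniqueness and Delaunay asymptotics all fail without \eqref{H}. Two cases are not decided here: connected interfaces with a neck thinner than $r_0$, and uniqueness and convergence of ends when $4\eps\Phi\to1$.

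Positive solutions which decay in all but one variable go back to Dancer \cite{D}. Their symmetry is studied in \cite{GMX,FMR}. Wei and Yang \cite{WY} recently classified them for $\Delta u-u+u^3=0$ in the plane, where all but the ground state are periodic. Pol\'a\v{c}ik and Valdebenito (see \cite{PV}) found quasiperiodic ones for specially constructed nonlinearities, which have ground states of Morse index at least two. Theorem \ref{th_chaos} concerns the standard cubic equation, and its mechanism is different.

The proof of Theorem \ref{th_per} uses compactness. Along a flat piece of the interface, the difference of two solutions is controlled by two numbers. A translation removes one of them and the flux removes the other. That periodicity follows from such a uniqueness statement is familiar from higher order ordinary differential equations \cite{FK}. The passage to Theorem \ref{th_end} follows the scheme of \cite{KKS,KMPS}.

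Theorem \ref{th_chaos} is proved by an infinite-dimensional Lyapunov--Schmidt reduction. At leading order the gap between two droplets solves the Liouville equation, as for the two-ended solutions to the Allen--Cahn equation in \cite{ADW,GLW}. That equation is scale invariant, and a neck of any width $\mu$ carries the flux $2$. Two small effects break the invariance. The curvature of the spheres lowers the flux of wide necks. A second order term in the interaction of the two layers lowers the flux of narrow ones. For $\mu$ of order $R^{1/4}$ we find
\[
\Phi\approx2-\Big(\frac{\mu^2}{R}+\frac1{3\mu^2}\Big)\log R ,
\]
so two different necks carry the same flux. We capture the second order term with a rational ansatz in exponentials, of the kind used for exact two-front solutions in \cite{KT}.

The paper is organised as follows. Section \ref{s_sol} contains the symmetry result and the basic linear estimate. In Section \ref{s_int} we determine the shape of the interface, and in Section \ref{s_class} we prove Theorems \ref{th_per} and \ref{th_end}. Section \ref{s_app} is devoted to an approximate chain of droplets, which is corrected to a true solution in Section \ref{s_chaos}.

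\section{About cylindrically bounded solutions}\label{s_sol}

Throughout, $\eps$ is small, so $g'\ge1/2$ in fixed neighbourhoods of $0$ and $1$. By the maximum principle, a cylindrically bounded solution decays exponentially in $r$. By the Harnack inequality, entire solutions satisfy $|\nabla v|\le Cv(1-v)$. A \emph{Jacobi field} of $v$ is a solution to $\Delta\varphi=g'(v)\varphi$.

\subsection{The flux and the axial symmetry}

The tensor
\[
T_{ij}=\big(\tfrac12|\nabla v|^2+G(v)\big)\delta_{ij}-\partial_iv\,\partial_jv
\]
is divergence free. Hence the integrals $\int T_{3i}\,dx'$ are constant in $z$, and $\frac{d}{dz}\int x_iT_{33}\,dx'=\int T_{3i}\,dx'$ for $i=1,2$. So the \emph{moments} $\Phi_i:=\frac3\pi\int x_iT_{33}\,dx'$ are affine in $z$. They are bounded, hence constant.

The first half of the next lemma is due to Gui, Malchiodi and Xu \cite{GMX} for the power nonlinearity.

\begin{lemma}\label{l_sym}
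Let $v$ be a cylindrically bounded entire solution. If $\Phi\ne0$, then $v$ is symmetric about a vertical axis and has negative radial derivative. If \eqref{H} holds, then some limit of vertical translates of $v$ has these properties.
\end{lemma}

\begin{proof}
Fix a horizontal unit vector $\mathbf e$, and let $v^\lambda$ be the reflection of $v$ across $\{x\cdot\mathbf e=\lambda\}$. If the inequality $v\le v^\lambda$ fails in $\{x\cdot\mathbf e>\lambda\}$, then by the maximum principle it fails at a point where $v$ is not small, hence in a fixed cylinder. So there is a least $\lambda(\mathbf e)\in\R$ such that it holds for all $\lambda\ge\lambda(\mathbf e)$. Take $\lambda_n\uparrow\lambda(\mathbf e)$ and corresponding points of failure in that cylinder, and translate them vertically to height zero. By the strong maximum principle and the Hopf lemma, a limit $\bar v$ of these translates is symmetric about $\{x\cdot\mathbf e=\lambda(\mathbf e)\}$.

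The flux and the moments of $\bar v$ are those of $v$, so $\lambda(\mathbf e)\Phi=(\Phi_1,\Phi_2)\cdot\mathbf e$. If $\Phi\neq0$, then $\lambda(-\mathbf e)=-\lambda(\mathbf e)$, and $v$ is symmetric about the critical plane for each $\mathbf e$. This gives the first claim.

For the second, choose a minimal compact set, invariant under vertical translations, in the closure of the translates of $v$. Replace $v$ by an element of it, which is nonzero by \eqref{H}. Then $v$ is a limit of translates of $\bar v$, so it is again symmetric about every critical plane.
\end{proof}

\subsection{Planar limits and their Jacobi fields}

From here to the end of Section \ref{s_entire}, $v=v(r,z)$ is a cylindrically bounded entire solution with $v_r<0$ for $r>0$, whose interface is a graph $\Gamma=\{r=\rho(z),\,z\in\R\}$ in the half-plane $(r,z)$. We argue along an arbitrary sequence of such solutions with
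\[
\eps\to0,\qquad a:=\inf\rho\to\infty,
\]
and we omit the index. All estimates are uniform in the points involved. Since the sequence is arbitrary, the conclusions hold whenever $\eps$ is small and $a$ is large.

We write $\rho'=\tan\theta$ with $|\theta|<\pi/2$, and $\hat\rho=\min(\rho,R)$. A dot denotes the derivative with respect to arclength, in the direction of increasing $z$. At $p\in\Gamma$ we use Cartesian coordinates $(s,t)$ along the tangent $(\sin\theta,\cos\theta)$ and the normal $\mathbf n=(\cos\theta,-\sin\theta)$. Put
\[
\Theta(t)=\frac1{1+e^t},\qquad\psi=-\Theta'=\Theta(1-\Theta),\qquad\psi(0)=\frac14,\qquad\int_\R\psi^2=\frac16,
\]
and let $\Theta_p$ be the function $\Theta(t)$ in the coordinates at $p$. The operator $A=-\partial_t^2+1-6\psi$ has the simple eigenvalue $0$, with eigenfunction $\psi$. The rest of its spectrum lies in $[3/4,\infty)$. We fix $\gamma=1/100$.

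\begin{lemma}\label{l_blow}
Every limit of translates of $v$ is $0$, $1$, or a planar solution $\Theta(x\cdot\mathbf n+b)$. Moreover,
\begin{equation}\label{decay}
v(1-v)\le Ce^{-\operatorname{dist}(x,\Gamma)/2}.
\end{equation}
\end{lemma}

\begin{proof}
If $r\to\infty$ at the base points, the limit solves \eqref{eq} in $\R^2$ with $\eps=0$. The positive function $\xi=-v_r$ satisfies $\Delta\xi-\xi/r^2=g'(v)\xi$. After normalisation it converges, by the Harnack inequality, to a positive Jacobi field of the limit. In the plane, every derivative of a bounded solution is a constant multiple of such a field \cite{BCN,GG}. So the limit is constant, or one-dimensional and monotone. The constant $1/2$ has no positive Jacobi field, which leaves the stated list. In particular, the limit at points with $r=a/2$ is $1$. By monotonicity the same holds where $r$ stays bounded. Thus $v(1-v)$ is small far from $\Gamma$, and the maximum principle gives \eqref{decay}.
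\end{proof}

\begin{lemma}\label{l_jac}
If $\varphi_{ss}=A\varphi$ in $\R^2$ and $|\varphi|\le Ce^{\gamma|x|}$, then $\varphi=(b_0+b_1s)\psi(t)$.
\end{lemma}

\begin{proof}
For large $|t|$ use the barrier $C\cosh(\gamma s)e^{-|t|/2}+\nu\cosh(2\gamma s)\cosh(2\gamma t)$ and let $\nu\to0$. This gives $|\varphi|\le Ce^{\gamma|s|-|t|/2}$. The function $\int\varphi\psi\,dt$ is affine in $s$, and we may assume that it vanishes. Then $n(s)=\int\varphi^2dt$ satisfies $n''\ge\frac32n$ and $n\le Ce^{2\gamma|s|}$, so $n=0$.
\end{proof}

\subsection{An estimate by the Cauchy data}

A disc $B=B_l(p)$ of the half-plane, with $p\in\Gamma$ and $l\le\rho(p)/2$, is called \emph{flat} if $\Gamma\cap B$ is a single arc on which $|\theta-\theta(p)|\le1/10$. If $|\theta|\le1/20$ on all of $\Gamma$, we also call the whole half-plane flat, with $l=\infty$.

\begin{lemma}\label{l_cauchy}
Let $\tilde v$ be a second solution of the same kind, whose interface passes through $p$ with $\tilde\theta(p)=\theta(p)+o(1)$. Let $B=B_l(p)$ be flat for both, with $l\to\infty$ or $l=\infty$. For finite $l$ we also allow $\tilde v=\Theta_p$. Let $\varphi=\tilde v-v$, or let $\tilde v=v$ and let $\varphi(r,z)$ be a Jacobi field. If $N:=\sup_Be^{-\gamma|x-p|}|\varphi|$ is finite, then
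\[
N\le C\Big(|\varphi(p)|+|\varphi_s(p)|+\sup_B|\Delta\tilde v-g(\tilde v)|+e^{-\gamma l}\sup_B|\varphi|\Big).
\]
The last term is omitted if $l=\infty$.
\end{lemma}

\begin{proof}
Suppose that the bracket is $o(N)$. Choose $x_0\in B$ with $e^{-\gamma|x_0-p|}|\varphi(x_0)|\ge N/2$. The last term forces $\operatorname{dist}(x_0,\partial B)\to\infty$ when $l$ is finite. The functions $\varphi(x_0+\cdot)/\varphi(x_0)$ are bounded by $2e^{\gamma|x|}$, and a subsequence converges to some $\varphi_\infty\not\equiv0$. We note that $\Delta\varphi=\varphi$ has no nonzero entire solution of this growth. By Lemma \ref{l_blow}, this excludes the case in which $x_0$ stays near the axis, where the limit is taken in $\R^3$.

If $|x_0-p|$ is bounded, then $v$ and $\tilde v$ have the same planar limit. By Lemma \ref{l_jac}, $\varphi_\infty=(b_0+b_1s)\psi$. The data at $p$ give $b_0=b_1=0$, a contradiction.

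If $|x_0-p|\to\infty$, let $\mathbf e$ be the limit of the direction of $x_0-p$. Then $|\varphi_\infty|\le2e^{\gamma\mathbf e\cdot x}$. Since $|\tilde v-v|\le1$, the limits of the solutions also satisfy $|\tilde v_\infty-v_\infty|\le2e^{\gamma\mathbf e\cdot x}$. By flatness, if one of these limits is planar, its interface is not orthogonal to $\mathbf e$. Following it in the direction where $\mathbf e\cdot x\to-\infty$, we find $\tilde v_\infty=v_\infty$. The same is true if both are constant. So $\varphi_\infty$ is a Jacobi field of $v_\infty$, which must be planar. Then $\varphi_\infty=(b_0+b_1s)\psi$ tends to zero in one direction of the interface, and again it vanishes.
\end{proof}

\section{About the interface}\label{s_int}

The aim of this section is the following result. We set $f=\rho\cos\theta-\eps\rho^2$ on $\Gamma$.

\begin{proposition}\label{p_shape}
We have $\rho\le3R$, $f=\Phi+O(1)$ and $\Phi\ge a/3$. For every $p\in\Gamma$, the disc of radius $10^3\log\rho(p)$ centred at $p$ is flat.
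\end{proposition}

\subsection{Curvature and flux at a point}

The form $6r(T_{zz}\,dr-T_{zr}\,dz)$ is closed in the half-plane. Let $\Psi^+$ be its primitive vanishing on the axis, so that $\Psi^+\to\Phi$ as $r\to\infty$. Let $\Psi^-=\Psi^++\eps r^2$. Since $6G(v)=3v^2(1-v)^2-2\eps(3v^2-2v^3)$, we have
\begin{equation}\label{dPsi}
|\nabla\Psi^+|\le Crv^2,\qquad|\nabla\Psi^-|\le Cr(1-v)^2 .
\end{equation}
In the coordinates at $p$, with $\theta=\theta(p)$,
\begin{equation}\label{Psit}
\partial_t\Psi^+=6r\Big[\big(\tfrac12v_t^2-\tfrac12v_s^2+G(v)\big)\cos\theta+v_sv_t\sin\theta\Big].
\end{equation}
For a flat disc $B_l(p)$ we set $p^\pm=p\pm\frac l2\mathbf n$. On the segment $[p^-,p^+]$ the distance to $\Gamma$ is at least $|t|/2$, so $v(1-v)\le Ce^{-|t|/4}$ there.

\begin{lemma}\label{l_point}
Let $B_l(p)$ be flat, with $l\to\infty$, and let $\e=1/\hat\rho(p)+e^{-\gamma l}$. Then $|\dot\theta|\le C\e$ on $\Gamma\cap B_2(p)$, and at $p$
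\begin{equation}\label{point}
\dot\theta=\frac{\cos\theta}\rho-2\eps+o(\e),\qquad f=\Psi^+(p^+)-\Psi^-(p^-)+O(\rho\,\e).
\end{equation}
\end{lemma}

\begin{proof}
We have $\Delta\Theta_p-g(\Theta_p)=(2\eps-\cos\theta(p)/r)\psi(t)$. By Lemma \ref{l_cauchy} and elliptic estimates, $\varphi=\Theta_p-v$ and its first two derivatives are bounded by $C\e\,e^{\gamma|x-p|}$ in $B_{l/2}(p)$. This bounds $\dot\theta$.

Let $b$ be a limit of $(2\eps-\cos\theta/\rho)/\e$. By Lemma \ref{l_jac} and the vanishing of the Cauchy data, $\varphi/\e\to\frac12bs^2\psi$. Since $v_{ss}+\dot\theta v_t=0$ at $p$, we get $\dot\theta/\e\to-b$, which is the first formula.

For the second, integrate \eqref{Psit} from $p^-$ to $p^+$. Replacing $v$ by $\Theta_p$ costs $O(\rho\,\e)$. The integrand then becomes $r\cos\theta\,\big(6\psi^2-2\eps(3\Theta^2-2\Theta^3)\big)$, with $r=\rho+t\cos\theta$. Its integral is $\rho\cos\theta-\eps(\rho^2-r(p^-)^2)+O(\rho\,\e)$.
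\end{proof}

\begin{lemma}\label{l_steep}
There is $c>0$ such that $B_{c\hat\rho(p)}(p)$ is flat whenever $\cos\theta(p)\ge1/100$.
\end{lemma}

\begin{proof}
Let $l(p)$ be the largest radius of a flat disc at $p$. By Lemma \ref{l_blow}, $\inf l\to\infty$. Suppose that $\cos\theta(p_0)\ge1/100$ and $l(p_0)=o(\hat\rho(p_0))$.

Given $p_i$, look for points with $l<l(p_i)/2$ within arclength $10^3l(p_i)$ of $p_i$. If there are any, let $p_{i+1}$ be one whose arclength distance from $p_i$ is within $1$ of the infimum. The process stops at some point $q$. By Lemma \ref{l_point}, the change of $\theta$ from $p_i$ to $p_{i+1}$ is at most $Cl(p_i)\big(1/\hat\rho(p_0)+e^{-\gamma l(p_i)/2}\big)$. The sum of these terms is $o(1)$, so $\cos\theta(q)\ge1/100-o(1)$.

For the same reason, $\theta$ varies by $o(1)$ within arclength $10^3l(q)$ of $q$. This arc covers all heights with $|z-z(q)|\le2l(q)$. Since $\Gamma$ is a graph over the $z$-axis, $B_{2l(q)}(q)$ is flat, a contradiction.
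\end{proof}

It follows that
\begin{equation}\label{cmc}
\dot\theta=\frac{\cos\theta}{\rho}-2\eps+o(1/\hat\rho)\qquad\text{where }\cos\theta\ge1/100 .
\end{equation}
Elsewhere $\theta$ is within $1/90$ of $\pm\pi/2$. So there is $c_0>0$ such that, for every $p\in\Gamma$,
\begin{equation}\label{straight}
|\theta-\theta(p)|\le1/20\quad\text{within arclength }c_0\hat\rho(p)\text{ of }p .
\end{equation}

\subsection{The proof of Proposition \ref{p_shape}: a continuity argument}

\emph{Step (i): the shallow arcs.} Consider a maximal arc on which $\cos\theta<1/2$. After a reflection, $\theta>0$ on it. It has finite length, because $\dot\rho\ge1/2$. Let $q$ be its lower endpoint and $b=\rho(q)$. Since $\dot\theta(q)\ge0$, \eqref{cmc} gives $\eps b\le1/4+o(1)$. Hence $f(q)\ge b/5$.

We follow the arc from $q$ as long as $f\ge b/6$. At a point $p$ of this part,
\begin{equation}\label{shallow}
\rho<R/2,\qquad\cos\theta\ge\frac b{6\rho},\qquad z(p)-z(q)\ge\frac b6\log\frac\rho b .
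\end{equation}
Prolong the maximal arc at both endpoints by the arcs given by \eqref{straight}. On the prolonged arc we still have $\dot\rho\ge1/2$. It covers all heights whose distance from $z(p)$ is at most
\[
\min\Big(\frac b6\log\frac{\rho(p)}b+\frac{c_0b}3,\ \frac{c_0\rho(p)}3\Big).
\]
Since $b\to\infty$, this exceeds $l:=10^3\log\rho(p)$. So $\Gamma\cap B_l(p)$ lies on the prolonged arc, within arclength $2l$ of $p$. By \eqref{straight}, $B_l(p)$ is flat.

For these discs $\e\le2/\rho$. As $p$ moves along the arc, the points $p^\pm$ move with bounded speed, and $|\nabla\Psi^\pm(p^\pm)|\le\rho^{-10}$ by \eqref{dPsi}. Thus $\Psi^\pm(p^\pm)$ change by $o(1)$, and \eqref{point} gives $f(p)=f(q)+O(1)>b/6$. By continuity, all of this holds on the whole arc.

\emph{Step (ii): the width.} By Step (i), points with $\rho\ge R$ have $\cos\theta\ge1/2$, so $\dot\theta\le-\eps+o(\eps)$ there. If $\rho(p)>3R$, then $\theta$ decreases by $4-o(1)>\pi$ on the arc of length $4R$ centred at $p$. This is impossible, so $\rho\le3R$. Step (i) and Lemma \ref{l_steep} now give the claim about flat discs.

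\emph{Step (iii): the flux.} By \eqref{shallow}, $\cos\theta\ge a/(6\rho)$ everywhere, so $|(\log\rho)'|\le6/a$. Hence a point $(r,z)$ with $r\ge4\rho(z)$ has distance at least $\min\big(\frac r2,\frac a6\log\frac r{2\rho(z)}\big)$ from $\Gamma$. By \eqref{decay},
\[
v(r,z)\le C(\rho(z)/r)^{10}\qquad\text{for }r\ge\rho(z).
\]
Let $B_l(p)$ be any flat disc with $l\ge10^3\log\rho(p)$. Let $I$ be the union of the horizontal segment from the axis to $p^-$ and the horizontal ray from $p^+$ to infinity. By monotonicity in $r$, we have $v(1-v)\le Ce^{-l/8}$ on $I$. On the ray we take the geometric mean of the two bounds, and we obtain
\begin{equation}\label{rays}
\int_Iv(1-v)\,r\,dr\le C\rho(p)^2e^{-l/16}\le e^{-\gamma l}.
\end{equation}
So $\Psi^-(p^-)=o(1)$ and $\Psi^+(p^+)=\Phi+o(1)$, and \eqref{point} gives $f=\Phi+O(1)$.

Finally, there are points where $\rho-a$, $|\theta|$ and the negative part of $\dot\theta$ are as small as we wish. There \eqref{cmc} gives $2\eps a\le1+o(1)$. Therefore $\Phi=a-\eps a^2+O(1)\ge a/3$.\qed

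\section{The proofs of Theorems \ref{th_per} and \ref{th_end}}\label{s_class}

\subsection{Uniqueness and nondegeneracy}

By Proposition \ref{p_shape},
\begin{equation}\label{square}
(\cos\theta-2\eps\rho)^2=\cos^2\theta-4\eps\Phi+o(1).
\end{equation}

\begin{proposition}\label{p_uniq}
Assume that $4\eps\Phi\le1-\delta$, with $\delta>0$ fixed.
\begin{itemize}
\item[(a)] The solution $v$ is periodic and nonconstant in $z$. Every solution $\tilde v$ of the same kind with the same flux is a vertical translate of $v$.
\item[(b)] Let $\varphi(r,z)$ be a Jacobi field such that $\inf_h\sup_{|z-y|\le R}|\varphi+hv_z|$ is bounded in $y\in\R$. If the derivative of the flux in the direction $\varphi$ vanishes, then $\varphi\in\R v_z$.
\end{itemize}
\end{proposition}

\begin{proof}
Constants may depend on $\delta$. Fix a small $c_1>0$ and call $p\in\Gamma$ \emph{regular} if $|\sin\theta(p)|\ge c_1$. At such points $|v_z|\ge c_1/5$.

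At the other points, \eqref{cmc} and \eqref{square} give $\rho|\dot\theta|\ge\sqrt\delta/2$. So these points form arcs of length at most $Cc_1\rho$, with $C$ independent of $c_1$, and each arc contains exactly one extremum of $\rho$. The minima are below $R/2$, the maxima are above $R/2$, and the points with $\rho=R/2$ are regular. As $\rho$ is bounded, it crosses $R/2$ infinitely often in both directions. By \eqref{straight} at the maxima, a slab of height $6R$ meets a bounded number of regular arcs.

At $p\in\Gamma$ we use the radius $l=c\rho$, with $c$ small, if $\cos\theta\ge1/2$, and $l=10^3\log\rho$ otherwise. We treat both statements together, setting
\[
\varphi_h=\tilde v(r,z+h)-v(r,z)\quad\text{in case (a)},\qquad\varphi_h=\varphi+hv_z\quad\text{in case (b)}.
\]
Then $|\varphi_h-\varphi_{h'}|\le C|h-h'|$. A pair $(p,h)$ is \emph{matched} if $p$ is regular and $\varphi_h(p)=0$. In case (a) we also require the slopes of the two interfaces at $p$ to have the same sign. Since $f=\Phi+O(1)$ for both, their angles at $p$ then differ by $o(1)$, and $B_l(p)$ is flat for both. Matched pairs exist, and
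\[
M:=\sup_{(p,h)\text{ matched}}\ \sup_{|z-z(p)|\le R}|\varphi_h|
\]
is finite. We show that $M=0$.

\emph{Step (i): for every matched pair, $|\varphi_h|\le C\rho(p)^{-5}M$ in $B_{l/2}(p)$.} Let $b=\partial_s\varphi_h(p)$. By Lemma \ref{l_cauchy} it suffices to show that $|b|\le Ce^{-\gamma l}M$. If this fails, the same lemma gives $|\varphi_h|\le C|b|e^{\gamma|x-p|}$ in $B_l(p)$, and $\varphi_h/b\to4s\psi(t)$ by Lemma \ref{l_jac}.

We compute the difference of the fluxes, or in case (b) the derivative of the flux, along the path $I\cup[p^-,p^+]$. By \eqref{rays}, the part $I$ contributes $O(e^{-\gamma l}M)=o(|b|)$. On the segment, the variation of \eqref{Psit} is bounded by $C\rho|b|e^{-|t|/5}$. By dominated convergence it contributes
\[
6\rho b\Big(-4\sin\theta\int\psi^2+o(1)\Big)=-4\rho b\,(\sin\theta+o(1)).
\]
The sum is not zero, contrary to the hypothesis.

\emph{Step (ii): propagation along $\Gamma$.} Fix a matched pair $(p_0,h_0)$. If $c_1$ is small enough, there are regular points $p_i$, $i\in\Z$, ordered along $\Gamma$, such that the arc from $p_i$ to $p_{i+1}$ has length between $1$ and $\frac18\min(l(p_i),l(p_{i+1}))$. If $(p_i,h_i)$ is matched, then Step (i) and the lower bound on $|v_z|$ give matched pairs $(p_{i\pm1},h_{i\pm1})$ with
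\[
|h_{i\pm1}-h_i|\le C\rho(p_i)^{-5}M .
\]
On a regular arc the values $\rho(p_i)$ are at least $c_1$ apart. So $|h_i-h_0|\le Ca^{-4}M$ as long as $|z(p_i)-z(p_0)|\le3R$.

\emph{Step (iii): conclusion.} Consider the slab $|z-z(p_0)|\le2R$. By Steps (i) and (ii), $|\varphi_{h_0}|\le2M$ in this slab, and $|\varphi_{h_0}|=o(1)M$ within any fixed distance $D$ of $\Gamma$. If $D$ is large, then $v$ is close to $0$ or to $1$ in the rest of the slab. In case (a), the translate of $\tilde v$ is close to the same constant, because it is so at distance $D$ and is monotone in $r$. So $\Delta\varphi_{h_0}=Q\varphi_{h_0}$ there, with $Q\ge1/2$. The maximum principle gives
\[
|\varphi_{h_0}|\le o(1)M+2M\,\frac{\cosh((z-z(p_0))/2)}{\cosh R}.
\]
Taking the supremum over matched pairs, we get $M\le o(1)M$. Hence $M=0$.

By Step (ii), $\varphi_h\equiv0$ for every matched pair. This proves (b) and the uniqueness in (a). For periodicity, take $\tilde v=v$ and match two different upward crossings of the level $R/2$.
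\end{proof}

\subsection{Entire solutions}\label{s_entire}

\begin{proof}[Proof of Theorem \ref{th_per}]
By Lemma \ref{l_sym}, some limit of translates of $v$ is axially symmetric and decreasing, with $a\ge r_0$. It has the same flux as $v$, so $\Phi>0$ by Proposition \ref{p_shape}. By Lemma \ref{l_sym} again, $v$ itself is axially symmetric and decreasing. The first integral comes from Proposition \ref{p_shape}, and uniqueness from Proposition \ref{p_uniq}. If $4\eps\Phi\le1-10^{-3}$, the latter also shows that $v$ is periodic and that $v(r,-z)$ is a translate of $v$, so $v$ is even about some plane.

Assume now that $4\eps\Phi>1-10^{-3}$. By \eqref{square}, $|\theta|\le1/20$, so Lemma \ref{l_cauchy} applies with $l=\infty$. Taking a reflection of $v$ as $\tilde v$, we see that $v$ is even about every critical point of $\rho$. If there are two critical points, $v$ is periodic.

Otherwise $\rho$ is strictly monotone for large $z$ and tends to some $\rho_\infty$. Keep $\eps$ fixed and let $V$ be a limit of $v(r,z+z_n)$ with $z_n\to\infty$. Its interface is $r=\rho_\infty$, so $V$ is even about every horizontal plane, and $V=V(r)$. Divide $v_z$ by the size of its Cauchy data at $(\rho(z_n),z_n)$. By Lemma \ref{l_cauchy}, we get in the limit a Jacobi field $\varphi\not\equiv0$ of $V$, with $|\varphi|\le Ce^{\gamma|x|}$, which does not change sign on $r=\rho_\infty$.

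The kernel of $-\Delta+g'(V)$ in $L^2(\R^2)$ contains $\partial_1V$, which changes sign. So this operator has a first eigenvalue $-k^2<0$, with a radial eigenfunction $\phi_1>0$. Choose $b_0,b_1$ so that $\phi_1(r)(b_0\cos kz+b_1\sin kz)$ has the Cauchy data of $\varphi$ at $(\rho_\infty,0)$. By Lemma \ref{l_cauchy} it equals $\varphi$. But it changes sign, a contradiction.
\end{proof}

\subsection{The ends}

\begin{proof}[Proof of Theorem \ref{th_end}]
Here $\eps$ is fixed and constants may depend on $v$.

\emph{Step (i): the limits of translates.} For $r\le\frac34\beta z$ and $z$ large, the maximum principle in balls of radius comparable to $r$ gives $v+|\nabla v|\le Ce^{-cr}$. By the divergence theorem, the integrals of $T_{3i}$ over the discs $r<\beta z/2$ converge exponentially as $z\to\infty$. For $i=1,2$ the limit is zero, because the moments are bounded. So the flux and the moments converge exponentially.

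By Theorem \ref{th_per}, all limits of translates of $v$ are vertical translates $V_h$ of one periodic solution $V$. Indeed $\Phi>0$, so the moments determine the axis. Let $\Lambda\ge R$ be a period of $V$, and set
\[
W(y)=\{|z-y|\le\Lambda,\ r<\beta z/2\},\qquad d(y)=\min_h\sup_{W(y)}|v-V_h|,\qquad D(y)=\sup_{y'\ge y}d(y').
\]
Then $D\to0$. Since $V_z\not\equiv0$, the optimal shifts at heights $y,y'$ with $|y-y'|\le\Lambda$ differ by at most $C(d(y)+d(y'))$, modulo the least period. It therefore suffices to prove that $D$ decays exponentially.

\emph{Step (ii): a Jacobi field.} Suppose that it does not. Then, for every $n$, the inequality $D(y)\le\max(\frac12D(y-n),e^{-y/n})$ fails for arbitrarily large $y$. So there are $y_n\to\infty$ such that $d_n:=d(y_n)\ge\frac12e^{-y_n/n}$ and $d\le4d_n$ on $[y_n-n,\infty)$.

Let $h_n$ be optimal at $y_n$. The functions $(v-V_{h_n})/d_n$, translated by $y_n$, are bounded by $C(1+|z|)$ for $z\ge-n$. A subsequence converges to a Jacobi field $\varphi$ of a translate of $V$, which we call $V$ again. On slabs of height $2R$, the distance of $\varphi$ from $\R V_z$ is uniformly bounded.

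Near the lateral boundary of $W(y_n)$, both $v$ and $V_{h_n}$ are $o(d_n)$. By the maximum principle in large balls, the normalised differences are uniformly small for large $r$. Hence the convergence is uniform on $W(y_n)$, and the optimality of $h_n$ gives $\varphi\notin\R V_z$. The flux and the moments of $v$ converge exponentially while $d_n$ is subexponential, so their derivatives in the direction $\varphi$ vanish.

\emph{Step (iii): the Fourier modes.} Expand $\varphi$ in a Fourier series about the axis of $V$, and measure $r$ from this axis. A coefficient $\varphi_k(r,z)$ with $k\ge1$ is bounded and vanishes on the axis. By the maximum principle it decays exponentially in $r$, uniformly in $z$. The function $\xi=-V_r>0$ solves the equation of the mode $k=1$. So, for cutoff functions $\chi$ with compact support in $\{r>0\}$,
\[
\int\xi^2\Big|\nabla\frac{\chi\varphi_k}\xi\Big|^2+(k^2-1)\int\frac{\chi^2\varphi_k^2}{r^2}=\int\varphi_k^2|\nabla\chi|^2 .
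\]
We can let $\chi\to1$ so that the right-hand side tends to zero. Thus $\varphi=\varphi_0(r,z)+b_1\partial_1V+b_2\partial_2V$. The derivative of the $i$-th moment about the axis is $-b_i\Phi$, so $b_1=b_2=0$. Proposition \ref{p_uniq}(b) now gives $\varphi\in\R V_z$, a contradiction.
\end{proof}

\section{The approximate solution}\label{s_app}

We turn to Theorem \ref{th_chaos}. Constants may depend on $d$, but not on $R$, on $j$, on the signs $s_j$ or on the parameters below. All functions are axially symmetric. Let $S$ be the sphere of radius $R$, with polar angle $\vartheta$. For a function $h$ on $S$, we denote by $h^\pm(r)$ its restrictions to the upper and lower hemispheres. We fix an even cutoff function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. We set
\[
L=\log R,\qquad\sigma=R^{1/4}+r,\qquad\omega=R^{-3/8}\sigma^{-5/2}.
\]
From now on, for functions on $S$ or $\R^3$, the notation $O(\cdot)$ bounds the $C^{0,1/2}$ norm on the unit ball around each point. A term $O(e^{-cL^2})$ is called \emph{negligible}. We will often use that $\int_0^\infty\omega\,r\,dr\le CR^{-1/2}$ and that, for $r\le2R$ and any fixed $n$,
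\begin{equation}\label{weights}
\sigma^{-4}+L^nR^{-1}\sigma^{-2}+L^nR^{-1/2}\sigma^{-5/2}\le C\omega,\qquad\omega+R^{-2}\le CR^{-1/2}\sigma^{-3/2}.
\end{equation}

The neck $j$ lies between the droplets $j$ and $j+1$. The parameters are a number $\lambda_j$ for each neck and a function $\kappa_j$ on $S$ for each droplet, with
\begin{equation}\label{param}
d/2\le s_j\lambda_j\le2d,\qquad\|\kappa_j\|_{C^{0,1/2}(B_1(y))}\le L^{1/2}\omega(y)\quad\text{for }y\in S .
\end{equation}
The width $\mu_j$ of the neck is defined by $\mu_j^2=e^{\lambda_j}\sqrt{R/3}$.

\subsection{The equation along a neck}

Let $\bar\kappa_j=\frac12(\kappa_j^++\kappa_{j+1}^-)$. We define $q_j(r)$ and $\eta_j(r)$ by
\begin{equation}\label{ode}
\begin{gathered}
q_j''+\frac{q_j'}r=12\eta_j+\bar\kappa_j,\qquad q_j(0)=\log(\sqrt3\mu_j),\quad q_j'(0)=0,\\
\eta_j=K_je^{-2q_j},\qquad K_j=\exp\Big(-\frac{r^2}R+\frac L{\mu_j^2+r^2}\Big).
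\end{gathered}
\end{equation}
We drop the index $j$ in this subsection. For $K=1$ and $\bar\kappa=0$ the solution is
\[
\bar q=\log\frac{\sqrt3(\mu^2+r^2)}\mu,\qquad B:=12e^{-2\bar q}=\frac{4\mu^2}{(\mu^2+r^2)^2},\qquad B+\bar q'^2=\frac4{\mu^2+r^2}.
\]

\begin{lemma}\label{l_neck}
The solution to \eqref{ode} exists on $[0,R]$, with $|q-\bar q|\le CL^2R^{-1/2}$ and $|q'-\bar q'|\le CLR^{-1/2}r\sigma^{-2}$. Moreover,
\begin{equation}\label{k}
k:=\int_0^R12\eta\,r\,dr=2-\frac{2L}{\sqrt{3R}}\cosh\lambda+O(L^{1/2}R^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
The difference $y=q-\bar q$ satisfies $(ry')'=r\big(B(Ke^{-2y}-1)+\bar\kappa\big)$. We have $|K-1|\le CL\sigma^{-2}+C\min(1,r^2/R)$. So, as long as $|y|\le1$,
\[
|ry'|\le C\int_0^rB|y|\,s\,ds+CLR^{-1/2}r^2\sigma^{-2}.
\]
Integrate once more, and use $\log(r/s)\le2\log(e+r/\mu)\log(e+\mu/s)$. Then $|y|/\log(e+r/\mu)$ satisfies a Gronwall inequality with kernel $CB(s)s\log(e+s/\mu)\log(e+\mu/s)$, whose integral is bounded. Hence $|y|\le CLR^{-1/2}\log(e+r/\mu)$, and the first two estimates follow. In particular,
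\begin{equation}\label{eta}
12\eta=Be^{-r^2/R}\big(1+O(L^2R^{-1/2})\big),\qquad k=2+O(L^2R^{-1/2}).
\end{equation}

Let $M(r)=\int_0^r12\eta\,s\,ds$. Then $rq'=M+O(L^{1/2}R^{-1/2})$ and $(rM')'=M'\big(2-2rq'+r(\log K)'\big)$. We integrate over $[0,R]$ and obtain the Pohozaev identity
\[
k(2-k)=\int_0^R12\eta\Big(\frac{2r^2}R+\frac{2Lr^2}{(\mu^2+r^2)^2}\Big)r\,dr+O(L^{1/2}R^{-1/2}).
\]
By \eqref{eta}, up to errors $O(R^{-1/2})$, the two parts of the integral are
\[
\frac{4\mu^2}R\log\frac R{\mu^2}=\frac{2Le^\lambda}{\sqrt{3R}}+O(R^{-1/2}),\qquad\int_0^\infty\frac{8L\mu^2r^3\,dr}{(\mu^2+r^2)^4}=\frac{2L}{3\mu^2}=\frac{2Le^{-\lambda}}{\sqrt{3R}} .
\]
This gives \eqref{k}.
\end{proof}

\subsection{The droplets}

We define functions $\hat\eta_j$ and $m_j$ on $S$ by
\[
\hat\eta_j^+=\chi(4r/R)\,\eta_j,\qquad m_j^+=1-\frac{2\chi(4r/R)}{\mu_j^2+r^2}.
\]
On the lower hemisphere we use the same formulas with $\eta_{j-1}$ and $\mu_{j-1}$. The function $m_j$ will be the decay rate of the transition layer. Its deviation from $1$ is the origin of the second term in $K_j$.

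Let $\zeta=(1-\chi(2r/R))\cos\vartheta$. On axially symmetric functions, the kernel of the Jacobi operator $\mathcal J=\Delta_S+2R^{-2}$ is spanned by $\cos\vartheta$. So there is a unique pair $(h_j,\alpha_j)$, with $\alpha_j\in\R$, such that
\begin{equation}\label{h}
-\mathcal Jh_j=F_j:=12\hat\eta_j+\kappa_j+\alpha_jR^{-2}\zeta,\qquad h_j=0\ \text{ at }\vartheta=\pi/6 .
\end{equation}
Testing with $\cos\vartheta$ gives $|\alpha_j|\le C$.

\begin{lemma}\label{l_drop}
We have $h_j=O(L)$, $\nabla h_j=O(\sigma^{-1})$, $\Delta_Sh_j=O(\sigma^{-2})$ and
\[
b_j:=1-m_j^2-|\nabla h_j|^2-12\hat\eta_j=O(L^2R^{-1/2}\sigma^{-3/2}).
\]
For $r\le4L\sqrt R$, each of $h_j^++q_j$ and $h_{j+1}^-+q_j$ is constant up to $O(1)$, and their sum is constant up to $O(L^3/R)$.
\end{lemma}

\begin{proof}
On each cap $r\le R/2$ write $h_j=-y(r)|\cos\vartheta|$. Then \eqref{h} becomes
\begin{equation}\label{cap}
r|\cos\vartheta|^3y'=\int_0^rF_j\,s\,ds=r\bar q'+O(LR^{-1/2}r^2\sigma^{-2}),
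\end{equation}
where $\bar q$ belongs to the adjacent neck. So the Cauchy data of $h_j$ at $\vartheta=\pi/6$ are bounded, in the variable $\vartheta$. In the band $r\ge R/2$ we have $R^2F_j=O(1)$, so $h_j$ and two $\vartheta$-derivatives are bounded there. On both caps it follows that $|y|\le C\log(eR/\sigma)$. There
\[
|\nabla h_j|=|y'\cos^2\vartheta-yr/R^2|,\qquad|\nabla h_j|^2=\bar q'^2+O(LR^{-1/2}\sigma^{-2}+LR^{-2}).
\]
This gives the first three bounds. The H\"older norms are controlled by differentiating \eqref{cap}.

For $r\le R/4$ we have $1-m_j^2=B+\bar q'^2+O(\sigma^{-4})$, and $12\hat\eta_j=B+O(L^2R^{-1/2}\sigma^{-2})$ by \eqref{eta}. For $r\ge R/4$ all terms of $b_j$ are $O(R^{-2})$. This gives the bound on $b_j$.

Finally, for $r\le4L\sqrt R$ we have $|\cos\vartheta|=1+O(L^2/R)$, and the integrals in \eqref{cap} for the two caps facing the neck $j$ add up to exactly $2rq_j'$. The last claim follows by integration.
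\end{proof}

By Schauder estimates, $\nabla h_j$ is also small in $C^{1,1/2}$ on unit balls. We place centres $\mathbf c_j$ on the axis, in increasing order, with $\mathbf c_0=0$ and
\[
|\mathbf c_{j+1}-\mathbf c_j|=2R+2q_j(0)+h_j^+(0)+h_{j+1}^-(0).
\]
The functions on $S$ attached to the droplet $j$ are extended as constants along the rays from $\mathbf c_j$. We set
\[
t_j=|x-\mathbf c_j|-R-h_j,\qquad w_j=m_jt_j,\qquad\chi_j=\chi(t_j/L^2),\qquad U_j=\{|t_j|\le2L^2\}.
\]
The \emph{neck zone} $j$ is the part of the two facing halves of $U_j$ and $U_{j+1}$ where $r\le3L\sqrt R$. There $|x-\mathbf c_i|=|z-z(\mathbf c_i)|+r^2/2R+O(L^4/R)$ for $i=j,j+1$, and radial projection onto $S$ changes $r$ by a factor $1+O(L^2/R)$. By Lemma \ref{l_drop},
\begin{equation}\label{gap}
t_j+t_{j+1}=2q_j(r)+r^2/R+O(L^4/R)\ge L/3\qquad\text{in the neck zone.}
\end{equation}
For $r\ge3L\sqrt R$ we have $t_j+t_{j+1}\ge8L^2$. So the layers $U_j$ meet only in the neck zones, and the droplets $\{t_j\le0\}$ are disjoint.

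Multiplying \eqref{gap} by $1-2/(\mu_j^2+r^2)$, we find in the neck zone
\begin{equation}\label{inter}
e^{-w_j-w_{j+1}}=\eta_j(r)\exp\Big(\frac{4q_j-L}{\mu_j^2+r^2}+O(L^4/R)\Big)=\eta_j(r)+O(\omega).
\end{equation}
Here we used $|4q_j-L|\le C\log(e+r/\mu_j)$ and $\eta_j\le C\mu_j^2\sigma^{-4}$. The extended functions $\hat\eta_j$ and $\hat\eta_{j+1}$ also equal $\eta_j(r)+O(\omega)$ there.

We can now define the approximate solution. Let $X_j=e^{-w_j}$ where $t_j\le0$, and $X_j=\chi_je^{-w_j}$ where $t_j\ge0$. We set
\begin{equation}\label{V}
X=\sum_jX_j+8\sum_jX_jX_{j+1},\qquad V=\frac X{1+X}.
\end{equation}
Inside the droplet $j$ we replace $V$ by $1-\chi_j/(1+X)$. Then $V$ equals $0$ or $1$ outside the layers, and the cutoff functions change $V$ and two derivatives by negligible terms.

\subsection{The error and the flux}

Let $\mathcal S(V)=\Delta V-g(V)$ and $Z_j=\chi_j\psi(t_j)$.

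\begin{proposition}\label{p_err}
We have
\[
\mathcal S(V)=-\sum_j(\kappa_j+\alpha_jR^{-2}\zeta)Z_j+E,\qquad E=\sum_j\chi_j\Big(\frac2{R^2}t_j\psi(t_j)+b_j\psi'(t_j)\Big)+O(\omega).
\]
\end{proposition}

\begin{proof}
Both sides vanish outside the layers, and they are negligible unless $|t_j|\le L^2/2$ for some $j$. For $V=X/(1+X)$, a direct computation gives
\begin{equation}\label{hirota}
(1+X)^3\mathcal S(V)=(1+X)\big(\Delta X-(1-2\eps)X\big)+2\big(X^2-|\nabla X|^2\big).
\end{equation}

\emph{Step (i): one layer.} Let $H_j=\Delta w_j-2\eps$ and $P_j=1-|\nabla w_j|^2$. With $\varrho=|x-\mathbf c_j|=R+h_j+t_j$, and gradients on the right taken on $S$,
\begin{align*}
\Delta w_j&=\frac{2m_j}\varrho+\frac{R^2}{\varrho^2}\big(-m_j\Delta_Sh_j-2\nabla m_j\cdot\nabla h_j+t_j\Delta_Sm_j\big),\\
|\nabla w_j|^2&=m_j^2+\frac{R^2}{\varrho^2}|m_j\nabla h_j-t_j\nabla m_j|^2 .
\end{align*}
The derivatives of order $n$ of $1-m_j$ are $O(\sigma^{-2-n})$. By \eqref{weights}, \eqref{h} and Lemma \ref{l_drop}, in $U_j$ we have
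\begin{equation}\label{HP}
\begin{aligned}
H_j&=12\hat\eta_j+\kappa_j+\alpha_jR^{-2}\zeta-2R^{-2}t_j+O((1+|t_j|)\omega),\\
P_j&=12\hat\eta_j+b_j+O((1+|t_j|)\omega).
\end{aligned}
\end{equation}
In particular, $H_j-12\hat\eta_j$ and $P_j-12\hat\eta_j$ are $O(L^2R^{-1/2}\sigma^{-3/2})$. Their products with any term $O(\sigma^{-2})$ are therefore $O(\omega)$. Such terms include $\psi(w_j)-\psi(t_j)$ and $\psi'(w_j)-\psi'(t_j)$.

Suppose that $|t_j|\le L^2/2$ and $t_{j\pm1}\ge L^2$. By \eqref{gap}, $r^2\ge L^2R/3$, so $\hat\eta_j$ is negligible. Up to negligible terms, $V=\Theta(w_j)$ and $\mathcal S(V)=-H_j\psi(w_j)+P_j\psi'(w_j)$. The claim follows from \eqref{HP}.

\emph{Step (ii): two layers.} In the remaining case we are in a neck zone, and no cutoff function is active. Label the two layers by $i=1,2$. Put $Y=X_1+X_2$ and $\eta=X_1X_2$, so that $X=Y+8\eta$. The vectors $\nabla w_1$ and $\nabla w_2$ are opposite vertical unit vectors, up to $O(\sigma^{-1}+r/R)$. Hence
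\[
H_i,\ P_i,\ \eta,\ \eps,\ |\nabla(w_1+w_2)|^2=O(\nu),\qquad\nu:=\sigma^{-2}+R^{-1}+r^2R^{-2}.
\]
Expanding the square shows that $1+\nabla w_1\cdot\nabla w_2$ and $\nabla w_i\cdot\nabla(w_1+w_2)$ are $O(\nu)$ as well. By \eqref{eta} and \eqref{inter}, $\eta\nu=O(\sigma^{-4})$. Therefore
\begin{align}
\Delta X-(1-2\eps)X&=-\sum_i(H_i+P_i)X_i-8\eta+O(\sigma^{-4}),\notag\\
X^2-|\nabla X|^2&=\sum_iP_iX_i^2+4\eta+16\eta Y+O(\sigma^{-4}(1+Y)).\label{disc}
\end{align}
We insert this in \eqref{hirota}. The terms of order $\eta$ without a factor $X_i$ cancel, which is the reason for the coefficient $8$ in \eqref{V}. Up to $O(\sigma^{-4}(1+Y))$, what remains is
\begin{multline*}
\sum_i\Big[(P_i-H_i)X_i^2+(24\eta-H_i-P_i)X_i\Big]\\
=\sum_i\Big[-(H_i-12\eta)X_i(1+X_i)+(P_i-12\eta)X_i(X_i-1)\Big].
\end{multline*}
Since $1\le(1+X)/(1+X_1)\le1+8X_2$, and similarly with the indices exchanged,
\[
\frac{X_i(1+X_i)}{(1+X)^3}=\psi(w_i)+O(\sigma^{-2}),\qquad\frac{X_i(X_i-1)}{(1+X)^3}=\psi'(w_i)+O(\sigma^{-2}).
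\]
The claim now follows from \eqref{inter} and \eqref{HP}.
\end{proof}

Let $\Sigma_j$ be the horizontal plane through the point of the axis in the neck $j$ where $t_j=t_{j+1}$. For any function $v$, let $\mathcal F_j(v)$ be the integral \eqref{flux} over $\Sigma_j$.

\begin{lemma}\label{l_flux}
If $|\phi|+|\nabla\phi|\le CL^3R^{-1/2}\sigma^{-3/2}$, then
\[
\mathcal F_j(V+\phi)=2-\frac{2L}{\sqrt{3R}}\big(\cosh\lambda_j+O(L^{-1/2})\big).
\]
\end{lemma}

\begin{proof}
On $\Sigma_j$, the function $V$ is negligible for $r\ge L\sqrt R$ and vanishes for $r\ge2R$. For $r\le L\sqrt R$, Lemma \ref{l_drop} gives $t_j-t_{j+1}=O(1)$. So, in the notation of the last proof, $Y\le C\sqrt\eta\le CR^{1/4}\sigma^{-2}$ and $V_r^2=O(\eta\nu)$. By \eqref{disc} and \eqref{inter},
\[
\tfrac12V_r^2-\tfrac12V_z^2+G(V)=V_r^2+\frac{X^2-|\nabla X|^2}{2(1+X)^4}+O(\eps V^2)=2\eta(1+4Y)(1-4Y)+O(\sigma^{-4})=2\eta_j+O(\omega).
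\]
Thus $\mathcal F_j(V)=k_j+O(R^{-1/2})$. Adding $\phi$ changes this by at most
\[
C\int_0^\infty\big(L^3R^{-1/4}\sigma^{-7/2}+L^6R^{-1}\sigma^{-3}\big)r\,dr\le CL^3R^{-5/8}.
\]
We conclude by \eqref{k}.
\end{proof}

\section{The proof of Theorem \ref{th_chaos}}\label{s_chaos}

For functions on $\R^3$, $S$ or $S\times\R$ we use the norms
\[
\|f\|_n=\sup_x\sigma(x)^{3/2}\|f\|_{C^{n,1/2}(B_1(x))},\qquad n=0,2.
\]
For a sequence of functions we take the supremum over $j$. Radial projection and $t_j$ identify $U_j$ with $S\times[-2L^2,2L^2]$. In these coordinates we set
\[
\Pi_jf=\int fZ_j\,dt,\qquad\mathcal L=\Delta-g'(V),\qquad\mathcal L_0=\Delta_S-A .
\]
By Lemma \ref{l_drop}, $\Delta-\Delta_S-\partial_t^2$ is a second order operator with coefficients $O(L^2\sigma^{-1})$ in $U_j$. Since $X_jX_{j\pm1}=O(\sigma^{-2})$ there, we also have
\begin{equation}\label{overlap}
(V-\Theta(t_j))Z_j=O(\sigma^{-2}),\qquad Z_jZ_{j\pm1}=O(\sigma^{-2}).
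\end{equation}

\subsection{The linear problem}

\begin{proposition}\label{p_lin}
For $R$ large there is a linear map $f\mapsto(\phi,(a_j))$, with $a_j$ functions on $S$, such that
\[
\mathcal L\phi-\sum_ja_jZ_j=f,\qquad\Pi_j\phi=0,\qquad\|\phi\|_2+\|a\|_0\le C\|f\|_0 .
\]
Moreover, $a_j=-6\Pi_jf+O(L^4\sigma^{-5/2}\|f\|_0)$.
\end{proposition}

\begin{proof}
\emph{Step (i): the model.} Given $f$ on $S\times\R$ and $n$ on $S$, we solve $\mathcal L_0\phi-a\psi=f$ and $\int\phi\psi\,dt=n$. Let $f^\perp=f-6\psi\int f\psi\,dt$, and take
\[
a=6\Delta_Sn-6\int f\psi\,dt,\qquad\phi=6n\psi-\int_0^\infty e^{s\Delta_S}e^{-sA}f^\perp\,ds .
\]
On bounded functions orthogonal to $\psi$, the spectral gap gives $\|e^{-sA}\|_{L^\infty\to L^\infty}\le Ce^{-s/2}$ (see \cite[Section 5.4]{He}). The weight $W=(R^{1/2}+r^2)^{-3/4}$ satisfies $\Delta_SW\le W/4$, so $e^{s\Delta_S}W\le e^{s/4}W$. Hence the integral converges, and Schauder estimates give $\|\phi\|_2+\|a\|_0\le C(\|f\|_0+\|n\|_2)$.

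\emph{Step (ii): gluing.} We construct a right inverse of
\[
(\phi,a)\mapsto\Big(\mathcal L\phi-\sum_ja_jZ_j,\ (\Pi_j\phi)_j\Big).
\]
Let $\|f\|_0+\|n\|_2\le1$. The functions $\tilde\chi_j=\chi(t_j/\sqrt L)$ have disjoint supports, by \eqref{gap}. Put $\phi_*=(\Delta-1)^{-1}f$, so that $\|\phi_*\|_2\le C$. Since $g'(V)=1-6V(1-V)+O(\eps)$,
\[
\mathcal L\phi_*=f+6\sum_j\tilde\chi_j^2\psi(t_j)\phi_*+o(1)
\]
in the norm $\|\cdot\|_0$. By Step (i), solve
\[
\mathcal L_0\phi_j-a_j\psi=-6\tilde\chi_j\psi\phi_*,\qquad\int\phi_j\psi\,dt=n_j-\Pi_j\phi_*,
\]
and set $\phi=\phi_*+\sum_j\tilde\chi_j\phi_j$. On the support of $\tilde\chi_j$ the coefficients of $\mathcal L-\mathcal L_0$ are $o(1)$. So are the derivatives of $\tilde\chi_j$, and the tails of $\psi$ beyond $\sqrt L$. Hence the image of $(\phi,a)$ is $(f,n)+o(1)$. A Neumann series gives an exact bounded right inverse, which we apply to $(f,0)$.

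\emph{Step (iii): the multipliers.} Apply $\Pi_j$ to the equation. Since $\Pi_j\phi=0$, the term $\Pi_j\mathcal L_0\phi=-\int\phi\,AZ_j\,dt$ is negligible. By \eqref{overlap} and the remark before it, $\Pi_j(\mathcal L-\mathcal L_0)\phi$ and $\Pi_j(a_{j\pm1}Z_{j\pm1})$ are $O(L^4\sigma^{-5/2}\|f\|_0)$. Finally, $\int Z_j^2\,dt=1/6$ up to a negligible term.
\end{proof}

\subsection{A fixed point argument}

Let $\mathcal K$ be the set of triples $(\lambda,\kappa,\phi)$ which satisfy \eqref{param} and $\|\phi\|_2\le L^3R^{-1/2}$. We give it the topology of convergence of each $\lambda_j$, uniform convergence of each $\kappa_j$, and locally uniform convergence of $\phi$. It is convex, compact and metrisable.

Given a point of $\mathcal K$, write $\mathcal S(V+\phi)=\mathcal S(V)+\mathcal L\phi+N(\phi)$. Use Proposition \ref{p_lin} to solve
\[
\mathcal L\tilde\phi-\sum_j\tilde\kappa_jZ_j=-E-N(\phi),
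\]
and define $\tilde\lambda_j$ by
\[
\cosh\tilde\lambda_j=\cosh\lambda_j+\frac{\sqrt{3R}}{2L}\big(\mathcal F_j(V+\phi)-\Phi_*\big),\qquad s_j\tilde\lambda_j>0 .
\]

\emph{Step (i): the new triple lies in $\mathcal K$.} By Lemma \ref{l_flux}, $\cosh\tilde\lambda_j=\cosh d+O(L^{-1/2})$. So $\tilde\lambda_j$ is well defined and equals $s_jd+O(L^{-1/2})$.

We have $N(\phi)=O(L^6R^{-1}\sigma^{-3})=O(\omega)$. By Proposition \ref{p_err} and \eqref{weights}, $\|E+N(\phi)\|_0\le CL^2R^{-1/2}$. Thus $\|\tilde\phi\|_2\le L^3R^{-1/2}$ for $R$ large.

The $j$-th explicit term of $E$ is odd in $t_j$, so $\Pi_j$ annihilates it. By \eqref{overlap} and \eqref{weights}, the neighbouring terms contribute $O(\omega)$ to $\Pi_jE$. Since $\int Z_j\,dt\le1$, we get $\Pi_j(E+N(\phi))=O(\omega)$. The last part of Proposition \ref{p_lin} then gives $\tilde\kappa_j=O(\omega)$. So \eqref{param} holds for $R$ large.

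\emph{Step (ii): continuity.} Along a convergent sequence in $\mathcal K$, each $\kappa_j$ converges in $C^{0,1/4}$ and each $h_j$ in $C^{2,1/4}$. Hence $V$ and $\phi$ converge in $C^2_{loc}$, and $\mathcal F_j(V+\phi)$ converges by dominated convergence. The operators in Steps (i) and (ii) of the proof of Proposition \ref{p_lin} send bounded, locally convergent data to bounded, locally convergent outputs. The Neumann series converges uniformly on $\mathcal K$. So the map is continuous, and by the Schauder--Tychonoff theorem it has a fixed point.

\emph{Step (iii): the numbers $\alpha_j$ vanish.} At a fixed point, $v=V+\phi$ satisfies
\[
\mathcal S(v)=-\sum_j\alpha_jR^{-2}\zeta Z_j,\qquad\mathcal F_j(v)=\Phi_*\quad\text{for all }j .
\]
We integrate the identity $\sum_i\partial_iT_{3i}=-\mathcal S(v)v_z$ between $\Sigma_{j-1}$ and $\Sigma_j$. There is no contribution from infinity, since $|T|\le Cr^{-3}$ for large $r$. The two fluxes are equal, so
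\[
\alpha_j\int R^{-2}\zeta Z_j\,v_z\,dx=0 .
\]
On the support of $\zeta Z_j$ we have $v_z=-\psi(t_j)\cos\vartheta+o(1)$. Since $\zeta\cos\vartheta\ge0$, the integral tends to a negative constant. Hence $\alpha_j=0$, and $v$ solves \eqref{eq}.

\emph{Step (iv): properties of the solution.} The function $v$ is bounded and nonconstant, so $0<v<1$ by the maximum principle. It equals $\phi$ for $r\ge2R$, so it is cylindrically bounded. Its flux is $\Phi_*\ne0$, so it is decreasing in $r$ by Lemma \ref{l_sym}.

Where $|t_j|\le1$, we have $v=\Theta(t_j)+o(1)$ in $C^1$. Outside these sets $v$ stays away from $1/2$. So the interface consists of radial graphs $\Gamma_j$, on which $t_j=o(1)$. By the choice of the centres, the gap between $\Gamma_j$ and $\Gamma_{j+1}$ along the axis is
\[
2q_j(0)+o(1)=\log(3\mu_j^2)+o(1)=\tfrac12\log(3R)+s_jd+o(1).
\]
This completes the proof of Theorem \ref{th_chaos}.\qed

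\end{document}
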